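# Smoothing non-primitive type III contractions

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

By a Calabi-Yau threefold we mean a complex projective threefold $X$ with canonical singularities, trivial canonical sheaf and $h^1(\mathcal O_X)=h^2(\mathcal O_X)=0$. One passes between families of non-singular Calabi-Yaus by contracting and then smoothing, so one wants to know when the image of a birational contraction $\pi:\tilde X\to X$ is smoothable.

For isolated singularities a good deal is known [5], [6], [15], [17], [22]. For non-isolated ones the basic result is due to Gross [7, Theorem 0.4]. If $\pi$ is primitive and contracts a divisor $E$ to a non-singular curve $C$, then $X$ is smoothable, except possibly when $C\cong\mathbf P^1$ and $E^3\in\{7,8\}$. Namikawa [16] smooths certain other threefolds with non-isolated singularities. Curves of Du Val singularities of constant type are studied in [8], [13], [19] and [21].

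Here we let $\pi$ contract any number of divisors, so that every Dynkin type can occur, and we give a necessary and sufficient condition. We assume throughout:

**(0.1)** $\tilde X$ is a non-singular Calabi-Yau threefold, the fibres of $\pi$ have dimension at most one, $X$ is $\mathbf Q$-factorial, and $\mathrm{Sing}\,X$ is a disjoint union of non-singular curves.

Then $X$ has compound Du Val (cDV) singularities [18]. The *type* of a component $C$ of $\mathrm{Sing}\,X$ is the Du Val type of a general transverse section. The type of the section may jump at finitely many *dissident* points. Put
$$e(C)=\deg \mathcal I_C/\mathcal I_C^2+2.$$
If $\pi$ is primitive, $E$ is normal and $C$ is rational, then $e(C)=E^3$ by [7, Theorem 1.4].

If $C$ has type $A_{n-1}$ with $n\ge3$, the quadratic part of the equation of $X$ along $C$ is a binary form. Let $2a(C)$ be the number of zeros of its discriminant, counted with multiplicity. Call $C$ *split* if this form is a product of two linear forms.

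**Definition 0.2.** Curves of type $A_1,E_6,E_7,E_8$ are *tame*. A curve of type $D_n$ is *tame* if the cubic part of the equation, restricted to the kernel of the quadratic part, has a linear factor which is simple at every point of $C$. A curve of type $A_{n-1}$, $n\ge3$, is *tame* if near each of its points $X$ has an equation
$$x^2=\beta y^2+2by+c,\qquad C=\{x=y=z=0\},$$
where $\beta,b,c$ are functions of $(z,t)$, $z^2\mid b$, $z^3\mid c$, and the curve $\{\beta=0\}$ is empty or non-singular.

Tameness is automatic for all types other than $A_2,\dots,A_7$ and $D_4,\dots,D_7$. If $C$ contains no compound $E$ point, it can fail only for $A_2$, $A_3$ and $D_4$ (Lemma 1.1).

**Theorem 0.3.** *Assume (0.1), and that every component of $\mathrm{Sing}\,X$ is tame. Then $X$ is smoothable if and only if every rational component satisfies the condition below.*

| type of $C$ | condition |
|---|---|
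| $A_1$ | $e\le 6$ |
| $A_{n-1}$, $n\ge3$, $a=0$ | $e\le n+4$ |
| $A_{n-1}$, $n\ge3$, $a=1$ | $e\le6$; or $e=7$ and $C$ is split |
| $A_{n-1}$, $n\ge3$, $a=2$ | $e\le 6$; or $e=7$, $C$ is split and $n$ is a triangular number |
| $A_{n-1}$, $n\ge3$, $a\ge3$ | $e\le5$ |
| $D_n$, $E_6$, $E_7$, $E_8$ | $e\le4$ |

This follows from Theorems 2.3 and 4.2.

In the primitive case the first row is Gross's theorem, which we use, together with its converse. The other rows show that the threshold $6$ can move in either direction once primitivity is dropped. The fourth row shows that the answer is not given by inequalities alone. Its triangular numbers come from the sections of an elliptic surface near a reducible fibre.

The proof has a local part and a global part. In §1 we remove the quadratic variables from the equation of $X$ and obtain a surface or threefold model of a neighbourhood of $C$. In §2 we find the obstructions on that model. The local deformation space need not be smooth, but in §3 we show that any smooth branch of it which contains the equisingular directions can be followed globally. The branches are constructed in §4.

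Several rows agree with what one expects from gauge theory, which guided this work. The second row matches the baryonic branch of [1]. The last matches the non-Higgsable curves of [14]; compare [7, Example 2.6]. The quadric cone used for $a=2$, $e=6$ reflects the two branches found in [4]. The conic bundle form in Definition 0.2 is the one that occurs in the Sen limit [3].

The theorem does not cover curves of the ten exceptional types which are not tame, nor singular curves $C$. A local type III contraction with singular centre, due to Brown and Wemyss, is reported in [12]. We also do not decide which entries of the table occur on compact threefolds.

## §1. Local Models.

Fix a component $C$ of genus $g$ with ideal $I$. Put
$$\kappa=2g-2,\qquad \mathbf T^1=\mathcal Ext^1(\Omega^1_X,\mathcal O_X),\qquad L=\mathbf T^1\otimes\mathcal O_C,\qquad w=-\deg L .$$
Locally $X$ is a hypersurface $\{F=0\}$, and $L$ is the restriction of its normal bundle. Adjunction gives $w=\deg I/I^2+\kappa$. Thus **$w=e-4$ when $C$ is rational**, and we use $w$ from now on.

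We use coordinates $x,y,z,t$ with $C=\{x=y=z=0\}$. When $x,y,z$ are adapted to a filtration of $I/I^2$, each spans a line bundle on $C$, whose degree we call the degree of the coordinate. If the coefficient in $F$ of a monomial of degree $m$ is well defined, it is a section of a line bundle of degree $m-w$.

We work on the completion of $X$ along $C$, using the analytic topology on $C$; by GAGA this makes no difference. Our charts are small disjoint discs around a sufficiently large finite set of points, together with the complement of that set. There are no triple overlaps.

A deformation over $\mathbf C[[s]]$ *removes* $C$ if, near a general point of $C$, the relative singular locus lies in $\{s=0\}$.

**Lemma 1.1.** *A curve of type $A_r$ with $r\ge4$, or $D_r$ with $r\ge5$, is tame if it contains no compound $E$ point. If $r\ge8$ it contains no such point.*

Proof. An $E_m$ singularity deforms only to itself and to singularities of smaller rank. This gives the last assertion.

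For $D_r$ the cubic form has a double and a simple factor, and these can collide only at a compound $E$ point.

For $A_r$, compound $A$ points have the required form by the splitting lemma. At a compound $D$ point, the versal deformation of $D_m$ gives an equation $x^2=\beta y^2+2b(t)y+c(\beta,t)$. Here $\beta$ is a coordinate, and $t$ is a general coordinate, so it restricts to a coordinate on $C$.

If $\beta$ vanished on $C$, the right side would be $\beta(y^2+c_1(\beta,t))$, and $C$ would have type $A_1$, $A_3$ or $D$. So $\beta|_C\ne0$. Let $z=0$ be the image of $C$ in the $(\beta,t)$-plane. Then $z^{r+1}$ divides $b^2-\beta c$, so $b\in(\beta,z^2)$. After translating $y$ we have $z^2\mid b$, and then $z^4\mid c$. $\bullet$

The next lemma is a form of Tougeron's implicit function theorem [20].

**Lemma 1.2.** *Work on an overlap of charts, over a local Artin ring $A$. Suppose that in two coordinate systems*
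$$F=Q(\mathbf x)+P(\mathbf y),\qquad uF=Q'(\mathbf x')+P'(\mathbf y').$$
*Here $u$ is a unit, $Q,Q'$ are non-degenerate quadratic forms with coefficients depending on $\mathbf y,\mathbf y'$, and $P,P'\in I^3+\mathfrak m_A$. Then there is an isomorphism $\{\mathbf x=0\}\cong\{\mathbf x'=0\}$ matching the divisors of $P$ and $P'$. Its construction commutes with change of $A$.*

Proof. The locus $\{\mathbf x'=0\}$ is a graph $\mathbf x=\psi(\mathbf y)$. On it $\partial_{\mathbf x'}(uF)=0$. Since $Q$ is non-degenerate, this equation expresses $\psi$ as a combination of $P$ and its partial derivatives. Hence $P'$, viewed as a function of $\mathbf y$, is a unit times $P+\nabla P^{\mathsf T}M\,\nabla P$ for some matrix $M$.

By Taylor's formula,
$$P(\mathbf y+\Xi\nabla P)=P+\nabla P^{\mathsf T}(\Xi+\Xi^{\mathsf T}H\Xi)\nabla P,$$
where the entries of $H=H(\mathbf y,\Xi\nabla P)$ lie in $I+\mathfrak m_A$. So $\Xi+\Xi^{\mathsf T}H\Xi=M$ can be solved by iteration. Every step is given by a formula, and therefore commutes with change of $A$. $\bullet$

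The lemma lets us glue the equations $P$ into a *model* of $X$ along $C$. A deformation of $X$ induces a deformation of the model.

Conversely, fix a deformation of $X$ over $A$ and a small extension $A'\to A$. A lifting of the model gives a lifting of $X$ on each chart. These liftings are isomorphic on overlaps. Indeed, $F$ and $P$ have the same module $\mathbf T^1$, and by the last sentence of the lemma the two gluings identify classes of liftings in the same way.

**Types $D$ and $E$.** Here $F=x^2-G(y,z,t)$ with $G\in I^3$. The model is a non-singular formal threefold $V\supset C$ with the divisor $\{G=0\}$. As $X$ is cDV, the cubic part of $G$ vanishes nowhere on $C$. The coordinate $x$ has degree $w/2$. So if $z,y$ have degrees $p,q$, then $p+q=w/2-\kappa$.

For a tame curve of type $D_n$, Hensel's lemma gives $\{G=0\}=S_1+S_2$. Locally $S_1=\{z=0\}$ and $S_2=\{G'=0\}$, with $G'=y^2+z^{n-2}G''(z,t)$. The coefficient of $zy^2$ has no zeros, so $p+2q=w$. The coefficient of $z^{n-1}$ is non-zero. Hence
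$$p=-2\kappa,\qquad q=w/2+\kappa,\qquad (n-1)p\ge w. \tag{1.3}$$

For type $E$ the cubic form is $y^3$, so $3q=w$. The coefficient of $z^4$, $yz^3$ or $z^5$ is non-zero. Hence, with $h=12,18,30$ for $E_6,E_7,E_8$,
$$q=w/3,\qquad p=w/6-\kappa,\qquad -w\ge h\kappa. \tag{1.4}$$

**Tame type $A_{n-1}$, $n\ge3$.** Put $d=b^2-\beta c$. Where $\beta\ne0$ we have
$$F=x^2-\beta(y+b/\beta)^2+d/\beta.$$
The model consists of:

* a non-singular formal surface $T\supset C$;
* the non-singular curve $B=\{\beta=0\}$;
* the divisor $D=\{d=0\}=nC+D'$;
* the square root $b$ of $d|_B$.

Since $1$ and $y$ generate $\mathbf T^1$ over $\mathcal O_T$, every deformation of $X$ is locally obtained by deforming $\beta,b,c$. It removes $C$ exactly when the deformed divisor $\mathcal D$ is reduced at the general point of $C$. The divisor $D'$ is reduced, because no other singular curve meets $C$.

Let $p=-C^2$ be the degree of $z$, and put $f=D'\cdot C\geq 0$. The discriminant $\beta|_C$ has $2a$ zeros, so the bundle spanned by $x,y$ has degree $w+a$. Also $L=\mathcal O(D-B)|_C$. Therefore
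$$p=-\kappa-a,\qquad B\cdot C=2a,\qquad D\cdot C=2a-w,\qquad f=2a-w+np. \tag{1.5}$$
When $n=3$ the coefficient of $z^3$ is well defined, so in addition $w\le3p$.

**Lemma 1.6.** *Let $C\cong\mathbf P^1$ have self-intersection $-p\le0$ in a non-singular formal surface $T$. Every deformation of $T$ is given by a gluing*
$$t'=1/t,\qquad z'=t^pz+\xi,\qquad \xi=\sum_{0<i<p}\xi_it^i,$$
*where the $\xi_i$ lie in the maximal ideal of the base. Line bundles on it are determined by their degree on $C$.*

*Suppose the base is $\mathbf C[[s]]$ and $p>0$. Let $P\neq0$ be a section of the line bundle of degree $-m$.*

*(a) If $\xi=0$, then $P$ vanishes to order at least $m/p$ along $\{z=0\}$.*

*(b) Suppose $\xi$ has order $l<\infty$ in $s$. Give $z$ and $\zeta=s^l$ weight one. Then $z,\zeta$ span a bundle $\mathcal E=\mathcal O(p_1)\oplus\mathcal O(p_2)$ with $p_1+p_2=p$ and $0<p_1\le p_2$. The initial form of $P$ is $s^j$ times a non-zero section of $\mathrm{Sym}^i\mathcal E(-m)$, for some $i\geq0$ and $0\le j<l$. The restriction $P|_T$ vanishes to order at least $i$ along $C$.*

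Proof. The graded pieces of the tangent sheaf are $\mathcal O(2+jp)$ and $\mathcal O((j-1)p)$ for $j\ge0$. Only $\mathcal O(-p)$ can have non-zero $H^1$. Likewise $H^1(\mathcal O_T)=0$. This gives the first statements and (a).

In (b), the initial form of the gluing is linear in $z,\zeta$. It defines a non-split extension $0\to\mathcal O\to\mathcal E\to\mathcal O(p)\to0$, and such an extension is ample. The initial form of $P$ is a section for that gluing. $\bullet$

If $p_1=1$, we may choose $t$ and $s$ so that $\xi$ has initial form $\zeta t^{p-1}$. The summands of $\mathcal E$ are then spanned by $u_1=z$ and $u_2=tz+\zeta$. The sections in (b) are spanned by the monomials
$$t^{\nu}u_1^iu_2^j,\qquad 0\le \nu\le i+(p-1)j-m. \tag{1.7}$$

## §2. Curves Which Cannot Be Removed.

**Lemma 2.1.** *Let $J$ be an ideal with radical $I$. Suppose that locally $J$ is generated by a regular sequence $f_1,f_2,f_3$ on the ambient fourfold, and that $F$ is a non-degenerate quadratic form in the $f_i$. If $H^0(\mathbf T^1/J\mathbf T^1)=0$, then no deformation removes $C$.*

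Proof. Suppose that $J$ and this form of the equation extend modulo $s^m$. Lift the $f_i$ locally, and write $F=Q(f)+s^m\phi$ modulo $s^{m+1}$. The classes of $\phi$ modulo $J$ do not depend on the choices, and form a section of $\mathbf T^1/J\mathbf T^1$. So $\phi\in J$.

Since $Q$ is non-degenerate, there is then a unique lifting of $J$ whose square contains $F$. By induction $J$ extends to all orders, and it defines a singular curve on the generic fibre. $\bullet$

We next prepare for the case $g=0$, $a=2$. By (1.5) and Lemma 1.6, a deformation of $T$ over $A$ is $\mathbf P^1_R$, where $R=A[[z]]$. The curve $B$ is defined by a quartic $\beta\in R[t]$, which we may take to be monic. The double cover $\mathcal S=\{v^2=\beta\}$ is a genus one curve over $R$. Its closed fibre is irreducible unless $C$ is split.

Let $\mathcal M$ be a line bundle of degree one on the fibres of $\mathcal S$. Represent $R\Gamma(\mathcal M)$ by a matrix $R^{m+1}\to R^m$. The signed maximal minors give a section $\theta$ of $\mathcal M$. It is well defined up to a unit and commutes with base change.

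**Lemma 2.2.** *Let $A$ be Artin. Suppose that the divisor $\{z=0\}$ on $\mathcal S$ is a sum $C_1+C_2$ of two non-zero divisors flat over $A$. Let $\Sigma_0$ be a section meeting $C_1$. For $\mathcal M=\mathcal O(\Sigma_0+jC_1)$, the divisor of $\theta$ is*
$$\Sigma_0+j^2C_1+(j^2-j)C_2 .$$

Proof. For $\mathcal O(\Sigma_0)$ we have $H^1=0$, and $\theta$ is the tautological section.

Let $W=j^2C_1+(j^2-j)C_2$, so that $\mathcal M\cong\mathcal O(\Sigma_0+W)$. Add the components of $W$ one at a time. Each step changes $R\Gamma$ by the cohomology of a line bundle on some $C_i$. This is a perfect complex over $A=R/z$, and if its Euler characteristic is $\chi$, it changes the determinant by $z^{-\chi}$.

After inverting $z$, the section $\theta$ is a generator of that determinant. So $\theta$ is the tautological section times $z^{-\chi}$, where now
$$\chi=\chi(\mathcal O_W(\Sigma_0+W))=\Sigma_0\cdot W+\tfrac12W^2=j^2-j^2=0.\quad\bullet$$

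The image in $T$ of this divisor contains $C$ with multiplicity $2j^2-j$. As $j$ runs over $\mathbf Z$, these are exactly the triangular numbers.

**Theorem 2.3.** *If a tame rational curve $C$ is removed by a deformation of the completion of $X$ along $C$, then $C$ satisfies the condition of Theorem 0.3.*

Proof. *Type $A_1$.* The discriminant of the ternary quadratic form has $4-w$ zeros. Suppose $w\ge3$, so that there is at most one.

Away from it the deformation is $Q(x,y,z)+\delta(t,s)$, and the leading coefficient of $\delta$ in $s$ is a section of $L$. At a simple zero the deformation is $xy+tz^2+c_1(t,s)z+c_0(t,s)$, so $\delta=c_0-c_1^2/4t$. The leading coefficient is therefore a section of $\mathcal O(1-w)$. So $\delta=0$, and $C$ is not removed.

*Type $D$.* Here $F=x^2-zG'$. For $J=(x,z,G')$, the sheaf $\mathbf T^1/J\mathbf T^1$ is an extension of line bundles of degrees $-w$ and $-2-w/2$, by (1.3). Lemma 2.1 gives $w\le0$.

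*Type $E$.* Suppose $w>0$. By (1.4), $p\ge3$ and $q=2p-4$.

We first make the deformation of $V$ the completion of an affine line bundle, with fibre coordinate $y$. The terms to be removed from the gluing, order by order, are $y^iz^j\partial_t$ and $y^iz^j\partial_z$ with $i\ge1$, and $y^iz^j\partial_y$ with $i\ge2$. Their degrees are at least $q-p\ge-1$, so there is no obstruction.

The base of the bundle is a family of surfaces as in Lemma 1.6. By Weierstrass preparation and completion of the cube,
$$G=y^3+\alpha y+\gamma,$$
where $\alpha,\gamma$ are sections on the base, of degrees $-4(p-2)$ and $-6(p-2)$.

If $\xi=0$, both vanish doubly along $\{z=0\}$, and $C$ is not removed. So let $\xi\ne0$. We show that at some point of $C$ the restrictions of $\alpha$ and $\gamma$ to $s=0$ have multiplicities at least $4$ and $6$. Such a point is not cDV, which is a contradiction.

If $p_2\le p-2$, this holds everywhere on $C$ by Lemma 1.6(b). Otherwise $p_1=1$, and we use (1.7) at the point $t=z=0$.

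If $p=3$, the action of $SL_2(\mathbf C[[s]])$ makes $\xi=\zeta t^2$ exactly. Then $\alpha$ and $\gamma$ are series in the monomials (1.7). At $s=0$ such a monomial has multiplicity at least $i+2j\ge m$, where $m=4$ for $\alpha$ and $m=6$ for $\gamma$.

If $p\ge4$, then $\alpha$ has weight at least $3$, and its part of weight $3$ has no term $u_1^3$. This gives multiplicity at least $4$. If $p\ge5$, then $\gamma$ has weight at least $5$, with no term $u_1^5$. This gives multiplicity at least $6$.

It remains to treat $\gamma$ for $p=4$. The only monomial (1.7) of weight less than $5$ is $u_2^4$. So we need only exclude the term $z^5$ from $\gamma|_{s=0}$. Now $\xi$ transforms as a binary quadratic form, so we may arrange that $\xi_2=0$. Then $(t,z)\mapsto(-t,-z)$ acts on the family. Since $u_2^4$ is even, the odd part of $\gamma$ has weight at least $5$, with no term $u_1^5$. As $z^5$ is odd, it does not occur.

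*Type $A_{n-1}$, $a=0$.* Here $p=2$ and $D\cdot C=-w$. If $\xi=0$, then $w\le2$ by Lemma 1.6(a). Otherwise $\mathcal E=\mathcal O(1)^2$, and $n\ge w$ by Lemma 1.6(b).

*Type $A_{n-1}$, $a=1$.* Here $p=1$, so $C$ extends to a family of curves $\mathcal C$. It has multiplicity at least $w-2$ in $\mathcal D$. Hence $w\le3$.

If $w=3$, then $\mathcal D-\mathcal C$ has degree zero on $\mathcal C$ and does not contain it. So the two are disjoint on the generic fibre. As $d|_B$ is a square, $\mathcal C$ is tangent to $B$ there. Thus $\beta|_C$ has a double zero, and $C$ is split.

*Type $A_{n-1}$, $a=2$.* Suppose $w\ge3$. Then $d$ is a form of degree $4-w\le1$ over $R=\mathbf C[[z,s]]$. Write $d=d_0d_1$, where $d_0\in R$ is reduced and $d_1$ has coprime coefficients. Let $n_0,n_1$ be the multiplicities of $d_0,d_1$ along $C$ at $s=0$, so that $n=n_0+n_1$. If $w=4$, then $n_1=0$.

Suppose $w=3$. The resultant of $\beta$ and $d_1$ is $\mathrm{Nm}(b)^2/d_0^4$, which is a square. So the preimage of $\{d_1=0\}$ in the regular scheme $\mathcal S$ is the sum of a prime divisor $\Sigma$ and its conjugate.

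Away from the closed point of $\mathrm{Spec}\,R$, the divisor $\Sigma$ is a section, and $H^1(\mathcal O(\Sigma))$ vanishes. Hence the minors defining $\theta$ are coprime, and $\theta$ generates $H^0(\mathcal O(\Sigma))$. As $\Sigma$ has no vertical component, it is the divisor of $\theta$.

Now restrict to $s=0$. If the closed fibre is irreducible, this divisor is a section, and $n_1=0$. Otherwise $C$ is split, and $n_1=2j^2-j$ by Lemma 2.2.

It remains to show that $n_0=0$, for $w=3$ or $4$. Consider a fibre over a root of $d_0$ with $s\neq0$. It meets $B$ with even multiplicity, except possibly at the zero of $d_1$. The total is $4$, so all the multiplicities are even. The discriminant of $\beta$ therefore vanishes at least doubly at each root of $d_0$.

Since $B$ is non-singular, that discriminant has order at most $3$ in $z$ at $s=0$. Thus $n_0\le1$. If $n_0=1$, the two components of the corresponding fibre of $\mathcal S$ specialize to $C_1$ and $C_2$. For $w=3$ this forces $\Sigma\cdot C_1,\Sigma\cdot C_2\ge0$, so $j=0$. In either case $n=1$, which is absurd.

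Hence $n=n_1$. So $w=3$, $C$ is split, and $n$ is triangular.

*Type $A_{n-1}$, $a\ge3$.* Here $p\le-1$ and $w=4+(n-2)p-f$. If $n=3$, then $w\le 3p$. So $w\ge2$ forces $n=4$, $p=-1$ and $f=0$. Then $F$ is a non-degenerate quadratic form in $x,y,z^2$. For $J=(x,y,z^2)$, the sheaf $\mathbf T^1/J\mathbf T^1$ is an extension of line bundles of degrees $-2$ and $-3$. Lemma 2.1 applies. $\bullet$

*Remark 2.4.* Tameness is needed in Theorem 2.3. Let $z,y$ have degrees $1,2$ on the total space of $\mathcal O(-1)\oplus\mathcal O(-2)$, and let $G$ be a general cubic form with $w=2$. Then $x^2=G$ has a curve of type $D_4$ with $e=6$, and $x^2=G+sy$ removes it.

## §3. From Local to Global Deformations.

For a tame curve of type $A_{n-1}$ with $n\geq3$, put $k=\lfloor n/2\rfloor$. Write the equation at the generic point as $xy=z^n$. We use one of two $I$-primary ideals $J$, specified at that point:
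$$J=(x)+I^2\quad\text{if $g=0$, $a\in\{1,2\}$, $w=3$ and $C$ is split,}$$
and $J=(x,y,z^k)$ otherwise.

These ideals are cut out by the monomial valuations with weights $(n-1,1,1)$ and $(k,n-k,1)$. So $J=\pi_*\mathcal O(-Z)$ for an effective exceptional divisor $Z$ with $-Z$ nef on the general fibre over $C$. After flops over $X$, which preserve (0.1), we may assume that all these divisors $-Z$ are $\pi$-nef [9], [10].

Blowing down deformations gives a map $R^1\pi_*\Theta_{\tilde X}\to\mathbf T^1$. Let $\mathcal R\subset\mathbf T^1$ be the image of the sections with finite support. Call a first order deformation of $X$ along $C$, or of its model, *neutral* if its local classes lie in $\mathcal R$.

**Lemma 3.1.** *In a neutral deformation, $C$ extends to a curve $C_\epsilon$, and away from finitely many points the deformation of the pair is locally trivial. The deformed equation $F$ lies in $I_\epsilon^2$. In types $D$ and $E$, the deformed $G$ lies in $I_\epsilon^3$.*

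*In tame type $A_{n-1}$, $n\ge 3$, let $z=0$ be the image of $C_\epsilon$ in the model. Then:*

*(a) $z^n\mid d$ and $b\in z\mathcal O_B$.*

*(b) If $J=(x,y,z^k)$, then $b\in z^k\mathcal O_B$.*

*(c) If $J=(x)+I^2$, then locally $\beta|_{C_\epsilon}=\lambda(t)^2$ and $b\in\lambda z\mathcal O_B$.*

Proof. The ideal $I$ is also of the form $\pi_*\mathcal O(-Z)$, with $Z$ the fundamental cycle on the general fibre. For this $Z$ we have $\pi_*\mathcal O_Z=\mathcal O_C$, because $C$ is normal. Hence $R^1\pi_*\mathcal O(-Z)=0$. For the divisor belonging to $J$ the same vanishing holds by Kawamata-Viehweg.

In both cases $R\pi_*\mathcal O_Z$ is a Cohen-Macaulay sheaf of dimension one. By duality, $\pi_*\omega_Z=0$, and $R^1\pi_*\omega_Z$ has no sections with finite support. As $\omega_Z=\mathcal O_Z(Z)$, the divisor $Z$ extends uniquely to every deformation of $\tilde X$ used in the definition of $\mathcal R$. Taking direct images, $I$ and $J$ extend to flat ideals $I_\epsilon$ and $J_\epsilon$.

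Membership in $J_\epsilon$, or in a power of $I_\epsilon$ on the ambient fourfold, can be tested at a general point of $C$. There the deformation is trivial. This proves the assertions about $F$, $G$ and $d$.

For (b), the map $\mathcal O_T/z^k\to\mathcal O_X/J$ is an isomorphism when $\epsilon=0$. Indeed $z^n\mid b^2$ on $B$, so $z^k\mid b$ after translating $y$. By flatness the map is an isomorphism over $\mathbf C[\epsilon]$. Now $\beta y+b=-\frac12\partial_yF$ lies in $J_\epsilon$, so $b\in(\beta,z^k)$. The same argument with $I$ completes (a).

For (c), $J_\epsilon/I_\epsilon^2$ is spanned by a nowhere vanishing linear form. It divides the quadratic part of $F$ generically, hence everywhere. So that quadratic part is $x^2-(\lambda y+\lambda'z)^2$. Then $b\equiv\lambda\lambda'z$ modulo $z^2$, and $z\in\lambda^2\mathcal O_B$ since $B$ is non-singular. $\bullet$

The next proposition is related to Gross's theorem that the obstructions to deforming $X$ are local [6, Theorem 2.2]. The Hodge-theoretic step is as in [21] and [7, Proposition 1.2].

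**Proposition 3.2.** *Let $X_m$ be a deformation of $X$ over $\mathbf C[s]/s^{m+1}$. Suppose we are given local liftings to $\mathbf C[s]/s^{m+2}$ which are locally isomorphic on overlaps. After changing them by a section of $\mathcal R$, they come from a global lifting.*

Proof. The obstruction to gluing is a class $o\in H^2(X,\Theta_X)$. Every line bundle $H$ on $X$ extends to $X_m$, since $H^2(\mathcal O_X)=0$. So $o$ lifts to the obstruction for the pair $(X_m,H)$, which lies in $H^2$ of the Atiyah extension. Hence $o\cdot c_1(H)=0$ in $H^3(\mathcal O_X)$.

Vector fields lift to minimal resolutions of Du Val points [2], so $\Theta_X=\pi_*\Theta_{\tilde X}$. The Leray sequence is
$$H^1(\Theta_{\tilde X})\to H^0(R^1\pi_*\Theta_{\tilde X})\xrightarrow{\ \partial\ }H^2(\Theta_X)\to H^2(\Theta_{\tilde X})=H^1(\Omega^1_{\tilde X})^\vee .$$
The image of $o$ pairs to zero with each exceptional divisor $E$, because that pairing factors through $H^2(X,\pi_*\mathcal O_E(E))=0$. As $X$ is $\mathbf Q$-factorial, the classes of the $E$ and of the $\pi^*H$ span $H^1(\Omega^1_{\tilde X})$. So $o=\partial\tau$ for some $\tau$.

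We claim that $\tau$ may be taken with finite support. Let $\tilde E_i$ be resolutions of the exceptional divisors, ruled over non-singular curves $C_i$. Identify $\Theta_{\tilde X}$ with $\Omega^2_{\tilde X}$ and restrict forms. This gives a map
$$H^0(R^1\pi_*\Theta_{\tilde X})\to\bigoplus H^1(\omega_{\tilde E_i})=\bigoplus H^0(\omega_{C_i}).$$
At a general point of $\mathrm{Sing}\,X$ the underlying map of sheaves is an isomorphism [2]. So the kernel consists of sections with finite support.

Compose this map with the Gysin map $\bigoplus H^0(\omega_{C_i})\to H^1(\Omega^2_{\tilde X})$. At a general point the composite is the intersection matrix of a Du Val resolution. It is therefore injective, and so bijective. We can thus correct $\tau$ by an element of $H^1(\Theta_{\tilde X})$, which proves the claim.

Subtracting the blow-down of $\tau$ from the local liftings kills $o$. $\bullet$

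A *branch* for $C$ is a deformation functor of the model, or of the completion of $X$ along $C$, possibly with auxiliary data, which has two properties:

1. it is unobstructed;
2. every neutral first order deformation comes from it.

**Corollary 3.3.** *Choose a branch and a tangent vector to it for every component $C$. Then there is a projective deformation of $X$ over $\mathbf C[[s]]$ which along each $C$ comes from an arc in the branch. The tangent vector of this arc differs from the chosen one by a neutral vector.*

Proof. Suppose $X_m$ has been constructed. Lift each arc by one order, using the chosen vector if $m=0$. By Proposition 3.2 there is a global lifting which differs from these local ones by neutral first order deformations. Tangent vectors act on liftings, so by property 2 we can change the lifted arcs to match it.

An ample line bundle extends to all orders, so the formal deformation is projective. $\bullet$

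**Lemma 3.4.** *Let $\mathcal X$ be a projective deformation over $\mathbf C[[s]]$ of a Calabi-Yau threefold $X$ with cDV singularities. Let $C$ be a non-singular curve of type $A_{n-1}$, $n\geq2$, which is a connected component of $\mathrm{Sing}\,X$. Let $\mathrm{Jac}$ be the Jacobian ideal near $C$.*

*Assume that $H^1(\mathcal O_X/\mathrm{Jac})=0$, and that every Weil divisor on $X$ is $\mathbf Q$-Cartier along $C$. Then every Weil divisor on the geometric generic fibre is $\mathbf Q$-Cartier at the points specializing to $C$.*

Proof. We freely replace $s$ by a root. Let $\Lambda$ be the closure of the divisor in $\mathcal X$. After passing to a multiple, $\mathcal O(\Lambda)|_{X\setminus \mathrm{Sing}\,X}$ extends across $C$ as a line bundle.

If it extends modulo $s^m$, the obstruction to extending modulo $s^{m+1}$ is a global section of $\mathcal H^2_C(\mathcal O_X)$. This sheaf has no sections with finite support, so we may compute at the generic point of $C$.

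After completing and extending the residue field, $\mathcal X$ is given there by $xy=\prod_{j=1}^n(z-z_j)$. The divisor $\Lambda$ is equivalent to $\sum\lambda_j\{x=z-z_j=0\}$, with $\sum\lambda_j=0$. Its transition function between $\{x\ne0\}$ and $\{y\ne0\}$ is
$$\prod(1-z_j/z)^{\lambda_j}=\exp\Big(-\sum_{i\ge1}\sigma_iz^{-i}/i\Big),\qquad \sigma_i=\sum\lambda_jz_j^i .$$
For $i\ge n$ we have $\sigma_i\in s\cdot(\sigma_1,\dots,\sigma_{n-1})$.

Suppose some $\sigma_i\ne0$. The first obstruction is then a non-zero combination of $z^{-1},\dots,z^{1-n}$. These classes are independent, and they are killed by $\mathrm{Jac}=(x,y,z^{n-1})$. But by Serre duality
$$\mathrm{Hom}(\mathcal O_X/\mathrm{Jac},\mathcal H^2_C(\mathcal O_X))=\mathrm{Ext}^2(\mathcal O_X/\mathrm{Jac},\mathcal O_X)=H^1(\mathcal O_X/\mathrm{Jac})^\vee=0 .$$
So all $\sigma_i$ vanish, and $\Lambda$ is Cartier at the generic point of $C$.

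At a closed point of $C$ we use Grothendieck's local Lefschetz argument. Let $\mathcal U$ and $U$ be the punctured spectra of $\mathcal X$ and $X$ there. Then $\mathcal O(\Lambda)|_U\cong\mathcal O_U$ and $H^1(\mathcal O_U)=0$. So multiplication by $s$ is surjective on $H^1(\mathcal U,\mathcal O(\Lambda))$. This module is finitely generated, because $\mathcal O(\Lambda)$ is reflexive, and hence it vanishes. A generator of $\mathcal O_U$ therefore lifts, and $\Lambda$ is principal. $\bullet$

## §4. Constructing the Smoothings.

From now on all components are tame, and the rational ones satisfy the condition of Theorem 0.3.

Modulo its finite length part, $\mathbf T^1$ has a filtration along $C$ whose quotients are line bundles, one for each monomial in a basis of the Milnor algebra. We call these the *pieces*. The piece of $1$ is $L$. The piece of a monomial of degree $m$ has degree at least $m-w$.

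**Lemma 4.1.** *Each component $C$ is in one of the following cases.*

1. *$H^1(I\mathbf T^1)=0$ along $C$, and $\deg L\ge2g$.*
2. *$g=1$, $w=-1$, $H^1(I\mathbf T^1)=0$ along $C$, and there is a single dissident point, $xy=tz^n$.*
3. *$g=1$, $w=0$, and there are no dissident points.*
4. *$g=0$, type $A_1$, and $w\in\{1,2\}$.*
5. *$g=0$, type $D$, and $w=0$.*
6. *$g=0$, type $A_{n-1}$, and $(n,a,f)$ is $(4,4,0)$, $(6,3,0)$, $(4,3,1)$ or $(5,3,0)$.*
7. *$g=0$, type $A_{n-1}$ with $n\ge3$, $a\le2$ and $w>0$.*

*Whenever $w>0$, we have $H^1(\mathcal O_X/\mathrm{Jac})=0$ along $C$.*

Proof. For case 1 it suffices that $-w\ge2g$ and that every piece has degree greater than $\kappa$.

*Type $A_1$.* The only piece is $L$, and the discriminant has $-w-2\kappa$ zeros. This gives cases 1 to 4.

*Type $D_n$.* By (1.3) the pieces have degrees at least $\kappa-w/2$ and $-2j\kappa-w$, for $0\le j\le n-2$. Moreover $w$ is even and $-w\ge(2n-2)\kappa$. This gives cases 1, 3 and 5.

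*Type $E$.* Take the basis $y^iz^j$ with $i\le1$ and $j\le2$ for $E_6$, and with $i\le1$ and $j\le3$ for $E_8$. For $E_7$ take $1,z,\dots,z^4,y,yz$. By (1.4) the piece of $y^iz^j$ has degree at least
$$-w(6-2i-j)/6-j\kappa .$$
This is non-negative if $g=0$, and at least $-2w/h\ge2\kappa$ if $g\ge1$. Since $6\mid w$, we get cases 1 and 3.

*Type $A_{n-1}$, $n\ge3$.* Let $\ell_j$ be the degree of the piece of $z^j$, for $0\le j\le n-2$. Then $\ell_j\ge jp-w$. If $g=0$ and $p\ge0$, we are in case 1 or 7. If $g=1$ and $p=0$, then $a=0$ and $f=-w$, and we are in case 1, 2 or 3.

So suppose that $r=-p=a+\kappa$ is positive. If $n=3$, then $-w\ge3r$, which gives case 1. Let $n\ge4$. By (1.5),
$$\ell_j\ge f+(n-j)r-2a=f+(n-j-2)r+2\kappa. \tag{4.1.1}$$

For large $j$ this can be improved. At a point of $B\cap C$, let $\mu$, $\delta$ and $f_0$ be the local intersection numbers $B\cdot C$, $B\cdot D'$ and $C\cdot D'$. Then $\min(\mu,\delta)\le f_0$, and $b|_B$ has order $\nu=(n\mu+\delta)/2$. So $t^\gamma z^j\in(\beta,b,z^{j+1})$ for
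$$\gamma=\min\bigl(\mu,\max(0,\nu-j\mu)\bigr).$$
Generically $y=-b/\beta$ in $\mathbf T^1$. Thus the piece of $z^j$ contains $t^{\gamma-\mu}z^j$, and in (4.1.1) we may replace $2a=\sum\mu$ by $\sum\gamma$.

If $j\ge n/2$, then $\gamma\le f_0$, so $\ell_j\ge2r>\kappa$. If $j=(n-1)/2$, then $\gamma\le(\mu+f_0)/2$, so $\ell_j\ge r+\kappa>\kappa$.

For $j\le k-1$ we use (4.1.1). It gives case 1 unless $g=0$ and $f+(n-k-1)r\le2$. The solutions are the four triples of case 6 and $(4,3,0)$. The last has $w=2$, and is excluded by hypothesis.

Finally, the pieces of $\mathcal O_X/\mathrm{Jac}$ have degrees $\ell_j+w$. These are non-negative in cases 4 and 7. In case 6 with $w>0$ we have $w=1$, and all $\ell_j\ge-2$. $\bullet$

We use the following form of Bertini's theorem several times.

$(*)$ Suppose a hypersurface is deformed as $F_0+sF_1+O(s^2)$. Suppose that $F_1|_C$ has only simple zeros, and that near each of them $F_0$ is independent of $t$. Then the generic fibre is non-singular at the points specializing to $C$.

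Indeed, the total space is regular where $F_1\ne0$. At a zero of $F_1|_C$, the $t$-derivative of the equation is $s$ times a unit.

**Theorem 4.2.** *Assume (0.1), that every component of $\mathrm{Sing}\,X$ is tame, and that every rational component satisfies the condition of Theorem 0.3. Then $X$ is smoothable.*

Proof. *Step 1.* There is a deformation of $X$ over $\mathbf C[[s]]$ whose geometric generic fibre $X'$ has the following property.

**(4.2.1)** The singularities of $X'$ are cDV. Each connected component of $\mathrm{Sing}\,X'$ is a point, or a non-singular rational curve of type $A_1$ with $w\le2$, or an elliptic curve without dissident points. Every Weil divisor is $\mathbf Q$-Cartier away from the elliptic curves.

In each case of Lemma 4.1 we choose a branch and a tangent vector, and then apply Corollary 3.3. Points and rational curves will appear on $X'$ only near components with $w>0$. So the last assertion of (4.2.1) will follow from Lemma 3.4.

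*Case 1.* Since $H^1(\mathbf T^1)=0$ along $C$, we may take all deformations as the branch. Choose a tangent vector $F_1$ whose image in $H^0(L)$ has simple zeros at non-dissident points. Neutral vectors do not change this image. By $(*)$, $X'$ is non-singular here.

*Case 2.* Again take all deformations, and choose $F_1$ with non-zero image in $H^0(L)$. This image has a single zero. Then $(*)$ applies, except when that zero is the dissident point.

At that point $z^{n-1}$ is a section of $\mathbf T^1$ with finite support. So we may arrange that $F_1(0,z)\notin(z^n)$. Neutral deformations are locally trivial there, by Lemma 3.1, so they preserve this condition.

Write the deformation as $xy=P$, where $P=tz^n+sF_1(t,z)+O(s^2)$. Along an arc of singular points with $s\ne0$ we have $P=\partial_tP=\partial_sP=0$. The second equation says that $s$ and $z^n$ have the same order. The third gives $F_1=O(s)$, and then the first gives $t=O(s)$. So $F_1(0,z)=O(z^n)$, a contradiction. Thus $X'$ is non-singular here too.

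*Case 3.* Take the locally trivial deformations. Here $\mathcal R=0$.

*Case 4.* Take the deformations to which $C$ extends as a singular curve. On overlaps these are trivial by the Morse lemma, so they are unobstructed. They contain the neutral deformations by Lemma 3.1.

*Case 5.* Take the deformations of $(V,S_1,S_2)$. Their sheaf of local classes is a quotient of $\mathcal O_V(S_2)$. Up to finite length, it has pieces of degree at least $4+4j$, $j\ge0$. So these deformations are unobstructed. They contain the neutral ones by Lemma 3.1 and Hensel's lemma.

Deform $G'$ by a section whose restriction to $C$ is a general element of $H^0(\mathcal O(4))$. Neutral vectors do not change this restriction. By $(*)$, the surface $S_2$ and the curve $S_1\cap S_2$ become non-singular. The curve is a double cover of $\mathbf P^1$ with four branch points. So $x^2=zG'$ has an elliptic curve of $A_1$ singularities without dissident points, and no other singularities.

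*Case 6.* Write $D=2Z+D''$, where $Z=kC=\{\phi=0\}$, so that $D''$ is reduced. Write $d=\phi^2d''$ and $b=\phi b''$. Take the deformations of $(T,B,Z,D'',b'')$.

The data other than $Z$ are unobstructed locally and rigid on overlaps. The divisor $Z$ is unobstructed because $C^2>0$ gives $H^1(\mathcal O_Z(Z))=0$. Neutral deformations are included by Lemma 3.1(a),(b).

Deform $Z$ by a section of $\mathcal O_Z(Z)$ whose restriction to $C$ has simple zeros. As $k\ge2$, neutral vectors do not change this restriction. By $(*)$, $Z$ becomes a non-singular curve, and it is connected since $h^0(\mathcal O_{kC})=1$. Then $X'$ has a curve of type $A_1$ isomorphic to it, with invariant $kw$. The remaining singularities are isolated, and they are absent if $D''$ is empty.

For $(4,4,0)$ and $(6,3,0)$, the divisor $D''$ is empty, $Z$ has genus one, and there are no dissident points. For $(4,3,1)$ and $(5,3,0)$, the curve $Z$ is rational and $kw=2$.

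*Case 7.* We find a branch on which $\mathcal D$ becomes reduced, so that only isolated singularities remain. Since $D'$ is reduced, a multiple component of $\mathcal D$ must specialize to a multiple of $C$.

(i) $a=0$, $w\le n$. Take the gluings $z'=t^2z+\zeta t$, with $d$ an arbitrary series in the monomials (1.7) for $m=w$. These data are free parameters. For $\zeta=0$ we obtain every section divisible by $z^w$. So the branch contains $D$ and its neutral deformations, and those have $\zeta=0$.

Choose $\zeta=s$ to first order. A divisor specializing to $lC$ has degree $-2l$ and multiplicity $l$ along $C$. By Lemma 1.6(b) there is no such divisor.

(ii) $a=1$, $w=1$. Here $\ell_j\ge j-1$, so $H^1(\mathbf T^1)=0$ along $C$, and we take all deformations. There is a section with non-zero image in the piece of $z$. At a general point of $C$ the deformation is then $xy=z^n+sz\cdot(\text{unit})+O(s^2)$. Its Newton polygon shows that the right side is reduced.

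(iii) $a=1$, $w=2$. The surface $T$ is rigid, and $d$ is a function on it. Take the deformations
$$d=\bar b^2-\beta c,\qquad b=\bar b|_B,$$
where $\bar b,\beta,c$ are arbitrary global sections of degrees $0,2,-2$. Since $H^1(\mathcal O_T(-C-B))=0$, every element of $z\mathcal O_B$ extends to a function on $T$. So by Lemma 3.1(a) the branch contains the model and its neutral deformations, and for those $\bar b|_C=0$.

Choose $\bar b|_C=s$ to first order. Since $c$ vanishes on the extended curve $\mathcal C$, the divisor $\mathcal D$ does not contain $\mathcal C$. But every divisor specializing to a multiple of $C$ has negative degree on $\mathcal C$, and so contains it.

(iv) $a=1$, $w=3$, $C$ split. Keep $\beta|_C=t^2$, so that on $B$ the function $z$ is $t^2$ times a unit. Take $D=C+D''$, where $D''=\{\bar b^2-\beta c=0\}$ is as in (iii), and take $b=t\bar b$ up to a unit. By Lemma 3.1(a),(c) this is a branch. With the choice made in (iii), $\mathcal C$ has multiplicity one in $\mathcal D$.

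(v) $a=2$, $w\in\{1,2\}$. Here $\mathcal O_B=R[t]/\beta$ is free of rank four over $R=A[[z]]$. The polynomial $d$ has degree at most $4-w$ and is congruent to $b^2$ modulo $\beta$. On the central fibre $b=z^kb''$. The vector $b''$ is non-zero modulo $z$, since otherwise $z^{2k+2}$ would divide $d$.

If $w=1$, every $b$ determines a $d$. We take $\beta$ and $b$ as free parameters.

If $w=2$, the coefficient of $t^3$ in $b^2$ modulo $\beta$ must vanish. This coefficient is the residue pairing, a non-degenerate quadratic form. So we may identify it with the determinant on $R^2\otimes R^2$. As the branch we take $\beta$, such an identification, and vectors $u,v$ with $b=u\otimes v$. On the central fibre $v$ is unimodular and $z^k\mid u$.

In both cases neutral deformations are included by Lemma 3.1(b). Deform $b$ to $z^kb''+sb_1$, where $b_1$ and $b''$ are independent modulo $z$. For $w=2$ this is done by varying $u$. Neutral vectors preserve the independence.

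Some linear functional then takes the value $s\cdot(\text{unit})$ on $b$. As $s\nmid b$, the coordinates of $b$ have no common factor in $\mathbf C[[z,s]]$. A multiple component of $\mathcal D$ would give a non-unit $\phi\in\mathbf C[[z,s]]$ with $\phi^2\mid d$. Since $\mathcal O_B$ is regular, $\phi$ would divide $b$, which is impossible.

(vi) $a=2$, $w=3$, $C$ split, $n=2j^2-j$. As in the proof of Theorem 2.3, $D'$ lifts to a section $\Sigma_0$ of the double cover. A section avoids the singular points of the fibre, so $D'$ is disjoint from $B$.

Take the deformations of $\beta$ together with the line bundle $\mathcal M=\mathcal O(\Sigma_0+jC_1)$. They are unobstructed, since $\mathcal S$ is a curve over $R$. Let $d$ be the norm of $\theta$, and let $b$ be the restriction of $\theta$ to the ramification curve. By Lemma 2.2 this recovers the model on the central fibre.

In a neutral deformation, $C_1$, $C_2$ and $\Sigma_0$ all extend, by Lemma 3.1(a),(c). So Lemma 2.2 recovers its divisor $D$ as well. It also recovers $b$, which is not a zero divisor and so is determined by $d$. Thus we have a branch.

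The squares form a non-singular subvariety of codimension two in the space of monic quartics. The vector $\partial_z\beta$ is non-zero in its normal space, because $B$ is non-singular. Choose $\partial_s\beta$ to complete a basis of the normal space. By Lemma 3.1(c), neutral vectors preserve this property.

Then every fibre of $\mathcal S\to\mathrm{Spec}\,\mathbf C[[z,s]]$ other than the closed one is geometrically integral. On such a fibre $H^1(\mathcal M)=0$, so $\theta$ does not vanish identically on it. Hence $\mathcal D$ has no vertical component, and it is reduced.

This completes Step 1.

*Step 2.* A Calabi-Yau threefold $X'$ satisfying (4.2.1) is smoothable.

We use induction on the number of rational singular curves. Let $\rho:Y\to X'$ be a $\mathbf Q$-factorial terminalization. The space $\mathrm{Def}(Y)$ is non-singular [15], and its general member $Y''$ is non-singular [17]. By [11, 11.4], $Y''$ contracts to a deformation $X''$ of $X'$. We look at each kind of component in turn.

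Over an isolated singular point $\rho$ is an isomorphism, because all Weil divisors are $\mathbf Q$-Cartier there. So $X''$ is non-singular nearby.

Over an elliptic curve, $Y$ is locally the product of a disc and a Du Val resolution. Fix a non-zero one-form on the curve. By the Gysin argument in Proposition 3.2, some class in $H^1(\Theta_Y)$ restricts to this form on every exceptional divisor over the curve. That class pairs non-trivially with every root, at every point of the curve. By the theory of simultaneous resolution [2], no exceptional curve survives in its direction. So $X''$ is non-singular there too.

Over a rational curve $C$ there is one exceptional divisor $E$, and it is Cartier [9, Lemma 5.1]. As in Lemma 3.1, $R\rho_*\mathcal O_E=\mathcal O_C$. Hence $H^1(\mathcal O_E(E))=0$ and $R^1\rho_*\mathcal O(-E)=0$. So $E$ and $C$ extend to every deformation of $Y$, and $C$ keeps its type and its invariant $w$. By Lemma 3.4, $X''$ is $\mathbf Q$-factorial.

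If there is no rational curve, we are done. Otherwise contract just one of the divisors $E$ on $Y''$. This is a primitive type III contraction to a non-singular rational curve, with $E$ normal and $E^3=w+4\le6$. Its image is smoothable by [7, Theorem 1.7].

The smoothing blows down to a deformation of $X''$. By the argument just given for rational curves, its general fibre satisfies (4.2.1), with one rational curve fewer. This completes the induction.

*Step 3.* Since $H^2(\mathcal O)=0$, all these deformations can be realized in the Hilbert scheme of a sufficiently ample embedding of $X$. The smoothable threefolds form a closed subset of it, namely the closure of the non-singular ones. This subset contains $X'$, and hence its specialization $X$. $\bullet$
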